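\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Ord}{\mathcal{O}}

\begin{document}
\title{Second Josephson oscillations of thermodynamic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two weakly coupled Bose-Hubbard dimers have a second slow Josephson mode, which has been interpreted as an oscillation of heat. We prove that true heat oscillates in this way when each dimer is enlarged to many mutually coupled sites of bounded occupancy. Near a generic stable condensed equilibrium, at any temperature and interaction strength, the von Neumann entropies of the two subsystems obey closed nonlinear equations, with error bounds that hold at finite size. A small temperature difference oscillates without damping, and its mean square frequency is inversely proportional to the heat capacity. For hard-core atoms we find the motion in closed form, with a sharp threshold for self-trapping of heat.
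\end{abstract}
\maketitle

\section{Introduction}

Well isolated quantum gases allow us to ask how thermodynamic behavior arises from unitary evolution \cite{Kino06,Rigo08}. Heat is a natural place to start. It normally diffuses, but in a superfluid it can also travel as a wave, second sound \cite{Nozi90}. Strzys and Anglin proposed a few-mode version of this wave \cite{Strz10}. They coupled two Bose-Hubbard dimers, with internal tunneling rate $\Omega$, through a much smaller rate $\omega$. The dimers then slowly exchange both atoms and internal excitations, called josons. Because josons attract, the frequency of this second Josephson oscillation lies below the Bogoliubov beat frequency
\begin{equation}\label{omegaJ}
\omega_J=\omega\,\frac{\Omega+UN/2}{\sqrt{\Omega(\Omega+UN)}}
\end{equation}
for $N$ atoms with on-site interaction $U$.

That theory has since been extended to fewer atoms and more josons and compared with exact quantum calculations \cite{Strz12a,Strz12b}. It has been examined in phase space simulations \cite{Chia11} and applied to polaritons \cite{Khri13}. Khripkov and Vardi found a related oscillation of one-particle purity, which interactions eventually damp \cite{Khri14}. In all these works the identification of josons with heat remains an analogy. A dimer has one internal degree of freedom and no extensive entropy, and the entropy that oscillates is that of a single-particle density matrix. Chaotic trimers, on the other hand, exchange energy diffusively \cite{Tikh13}. Temperature oscillations between macroscopic reservoirs have been predicted from phenomenological transport equations, but there they accompany the plasma oscillation of the atoms \cite{Papo14}. We know of no microscopic derivation of a separate Josephson mode for thermodynamic entropy.

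Here we give such a derivation. We enlarge each dimer to $M$ mutually coupled sites, so that it has a temperature, a heat capacity and a condensation transition, and we calculate the von Neumann entropy of each entire subsystem. We use no Bogoliubov or rotating wave approximation, and we need neither large occupations nor small condensate depletion. The result is nonlinear in the amplitude, and its error, measured against the natural scale of the oscillation, is $\Ord(\omega^{1/2}+M^{-1}\omega^{-4})$. It shows that the second Josephson frequencies of a thermal state are fixed by equilibrium properties. In exchange we must take $M$ large and place a finite, though arbitrary, limit on the occupancy of a site.

\section{The $2M$-mode System}

With $\hbar=k_{\rm B}=1$, $\alpha=L,R$ and $\Omega,\omega>0$, the Hamiltonian is
\begin{align}\label{H}
H&=H_L+H_R-\frac{\omega}{2}\sum_{i=1}^M\big(a_{iL}^\dagger a_{iR}+\mathrm{H.c.}\big),\nonumber\\
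H_\alpha&=-\frac{\Omega}{M}\sum_{i,i'=1}^M a_{i\alpha}^\dagger a_{i'\alpha}+U\sum_{i=1}^M a_{i\alpha}^{\dagger2}a_{i\alpha}^2 .
\end{align}
Each site holds at most $n_{\max}$ atoms. For $M=2$ and $n_{\max}\ge N$ this is the Hamiltonian of Ref.~\cite{Strz10}, apart from the constant $-\Omega N/2$. We call the two sites $iL$, $iR$ a rung, and write $V=(a_L^\dagger a_R+\mathrm{H.c.})/2$ for its tunneling operator.

Each $H_\alpha$ is the infinite-range Bose-Hubbard model, whose thermodynamics at large $M$ is given by mean field theory \cite{Fish89,Toth90,Bru03}. A condensed equilibrium at temperature $T=1/\beta>0$ and chemical potential $\mu$ is described by the site state
\begin{align}\label{eq}
r&=e^{-\beta h}/\Tr e^{-\beta h},\qquad \psi=\Tr rq>0,\nonumber\\
h&=Ua^{\dagger2}a^2-\mu n-2\Omega\psi q,
\end{align}
where $n=a^\dagger a$ and $q=(a+a^\dagger)/2$. The matrix $h$ is real and tridiagonal, with nonzero off-diagonal entries. It therefore has simple eigenvalues $E_0<E_1<\dots$ and real eigenvectors $|j\rangle$, whose populations we call $p_j$. For every pair $\nu=(j,l)$ with $j<l$ we define
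\begin{align}\label{defs}
\epsilon_\nu&=E_l-E_j,& w_\nu&=p_jp_l,\nonumber\\
\gamma_\nu&=q_{ll}-q_{jj},& f_\nu&=a_{jl}^2+a_{lj}^2 .
\end{align}
The susceptibility of $\langle q\rangle$ is $\chi_\infty$ if the populations are frozen, and $\chi$ if they adjust to the temperature:
\begin{equation}
\chi_\infty=2\sum_\nu q_{jl}^2\frac{p_j-p_l}{\epsilon_\nu},\quad
\chi=\chi_\infty+\beta\sum_\nu w_\nu\gamma_\nu^2 .
\end{equation}
We set
\begin{equation}\label{g}
g=1-2\Omega\chi,\quad g_\infty=1-2\Omega\chi_\infty,\quad \kappa=\frac{2\Omega}{g_\infty}.
\end{equation}

We make two assumptions about the equilibrium:

(i) It is strictly stable, meaning $g>0$. Then $g_\infty\ge g$, $\kappa>0$, and $\psi$ depends smoothly on $T$.

(ii) The sums $E_j+E_l$ with $j\le l$ are all different.

The second assumption is generic for $U\neq0$. It holds at $\psi=0$ when $\mu/U$ is irrational, and the $E_j$ are analytic in $\mu$ and $\Omega\psi>0$, so it fails only on a set of measure zero in these two parameters. We will see that for hard-core atoms both assumptions hold throughout the condensed phase.

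At $\omega=0$ a rung is in the state $\rho_0=r\otimes r$, with Hamiltonian $K_0=h_L+h_R$. By (ii), the only degenerate levels of $K_0$ are the doublets $|lj\rangle$, $|jl\rangle$. Tunneling connects the members of a doublet, since $\langle lj|V|jl\rangle=f_\nu/2$, and so it moves the excitation $\epsilon_\nu$ between the subsystems at the bare frequency $\omega f_\nu$. These excitations are our josons. We let $X_\nu,Y_\nu,Z_\nu$ be the Pauli matrices of the doublet, with $|lj\rangle$ as spin up.

As the initial state we take
\begin{equation}\label{init}
\Gamma(0)=\rho(0)^{\otimes M},\qquad |\rho(0)-\rho_0|\le C_0\,\omega ,
\end{equation}
for any rung density matrix $\rho(0)$ and any fixed $C_0$. We follow it for slow times $\tau=\omega t$ in any fixed interval $[0,\tau_0]$. Throughout, $\omega$ is sufficiently small. The constants implied by $\Ord(\cdot)$ may depend on $U,\Omega,\mu,T,n_{\max},C_0$ and $\tau_0$, but never on $\omega$ or $M$.

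\section{Beyond Linear Response}

We subtract $\mu N$ from $H$, which only rotates the phases of the sites. As $M\to\infty$ a rung then obeys the Gutzwiller equation \cite{Snoe11,Scio11,Farh25}
\begin{align}\label{MF}
i\dot\rho&=[K,\rho],\qquad \psi_\alpha=\Tr\rho a_\alpha,\\
K&=\sum_\alpha\big[Ua_\alpha^{\dagger2}a_\alpha^2-\mu n_\alpha-\Omega(\psi_\alpha^*a_\alpha+\mathrm{H.c.})\big]-\omega V.\nonumber
\end{align}
In this section we extract the slow dynamics of (\ref{MF}). In the next we prove that (\ref{MF}) is accurate for the long times we need.

To remove the condensate phases we write $\psi_\alpha=|\psi_\alpha|e^{-i\theta_\alpha}$, $R=\exp(i\sum_\alpha\theta_\alpha n_\alpha)$, and
\begin{equation}
\tilde\rho=R\rho R^\dagger=\rho_0+\omega\sigma,\quad
\varphi=\theta_L-\theta_R=\sqrt\omega\,\eta .
\end{equation}
The matrix $\sigma$ is Hermitian and traceless, and $u_\alpha=\Tr\sigma a_\alpha$ is real. Equation (\ref{MF}) becomes $i\dot{\tilde\rho}=[K_0+\omega W,\tilde\rho]$, where
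\begin{equation}\label{W}
W=-\sum_\alpha\big(2\Omega u_\alpha q_\alpha+m_\alpha n_\alpha\big)-V_\varphi ,
\end{equation}
$\omega m_\alpha=\dot\theta_\alpha$, and $V_\varphi=(e^{i\varphi}a_L^\dagger a_R+\mathrm{H.c.})/2$. Thus, exactly,
\begin{align}\label{scaled}
i\dot\sigma&=[K_0,\sigma]+[W,\rho_0]+\omega[W,\sigma],\nonumber\\
\dot\eta&=\sqrt\omega\,(m_L-m_R).
\end{align}
The rate $\dot\theta_\alpha=-\mathrm{Im}(\dot\psi_\alpha/\psi_\alpha)$ has the form $\Theta_\alpha(\tilde\rho)+\omega\Theta'_\alpha(\tilde\rho,\varphi)$, with smooth functions $\Theta_\alpha,\Theta_\alpha'$ and $\Theta_\alpha(\rho_0)=0$. On bounded sets of $(\sigma,\eta)$, therefore, $m_\alpha$ and $W$ are bounded together with their first derivatives, and their second derivatives are $\Ord(\omega)$.

We first show that $\sigma$ and $\eta$ do stay bounded, by the energy-Casimir method \cite{Holm85}. Equation (\ref{MF}) conserves energy, atom number and $S(\rho)=-\Tr\rho\ln\rho$. It therefore conserves the grand potential per rung. After subtracting a constant and dividing by $\omega^2$, this is
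\begin{align}\label{F}
\mathcal F={}&\frac{T}{\omega^2}D(\tilde\rho\|\rho_0)-\Omega\sum_\alpha u_\alpha^2\nonumber\\
&-\Tr\sigma V_\varphi+\frac{\psi^2}{\omega}(1-\cos\varphi),
\end{align}
where $D$ is the relative entropy. Label the product states $|jl\rangle$ by $A$, with energies $\mathcal E_A$ and populations $P_A$. Put
\begin{equation}
\chi_{AA'}=\frac{P_{A'}-P_A}{\mathcal E_A-\mathcal E_{A'}}>0,\quad
\|\sigma\|^2=\sum_{A,A'}\frac{|\sigma_{AA'}|^2}{\chi_{AA'}},
\end{equation}
with $\chi_{AA'}=\beta P_A$ at equal energies. The first term of (\ref{F}) is $\frac12\|\sigma\|^2+\Ord(\omega\|\sigma\|^3)$. In this norm the two matrices with elements $\chi_{AA'}(q_\alpha-\psi)_{AA'}$ are orthogonal and have squared length $\chi$, and their scalar products with $\sigma$ are the $u_\alpha$. Bessel's inequality gives
\begin{equation}\label{coer}
\tfrac12\|\sigma\|^2-\Omega\sum_\alpha u_\alpha^2\ge\tfrac{g}{2}\|\sigma\|^2 .
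\end{equation}
Hence there is a neighborhood $\mathcal N$, defined by $|\tilde\rho-\rho_0|$ being less than a fixed number and $|\varphi|\le\pi$, in which
\begin{equation}\label{coer2}
\mathcal F\ge c_1(\|\sigma\|^2+\eta^2)-c_2,\qquad c_1>0 .
\end{equation}
Initially $\mathcal F=\Ord(1)$. The state can then never reach the boundary of $\mathcal N$, and $\sigma,\eta=\Ord(1)$ for all time.

Next we identify the slow variables. The matrix $\sigma$ contains fast oscillations of order one, and their products in $[W,\sigma]$ could in principle drive the slow motion. We can exclude this by using the spectral projectors of $\tilde\rho$ itself. Let $\Pi$ project onto an eigenspace of $K_0$, on which $\rho_0=P$. Let $\tilde\Pi=\Pi+\Ord(\omega)$ project onto the eigenvectors of $\tilde\rho$ whose eigenvalues are near $P$ \cite{Kato}. The matrix
\begin{equation}
\Sigma=\omega^{-1}(\tilde\rho-P)\tilde\Pi
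\end{equation}
is bounded. It is a fixed function of $\tilde\rho$, so it obeys $i\dot\Sigma=[K_0+\omega W,\Sigma]$. Since $\Sigma=\tilde\Pi\Sigma\tilde\Pi$ and $\Pi(\rho_0-P)=0$,
\begin{equation}
\Sigma=\Pi\Sigma\Pi+\Ord(\omega),\quad \Pi\Sigma\Pi=\Pi\sigma\Pi+\Ord(\omega).
\end{equation}
Because $\Pi[K_0,\Sigma]\Pi=0$, we obtain
\begin{equation}\label{block}
i\frac{d}{d\tau}\Pi\Sigma\Pi=[\Pi W\Pi,\Pi\Sigma\Pi]+\Ord(\omega).
\end{equation}

For the doublet $\nu$ let $\mathbf J_\nu=(x_\nu,y_\nu,z_\nu)$ be the traces of $\Pi\Sigma\Pi$ with $X_\nu,Y_\nu,Z_\nu$. Using $V_\varphi=V+\Ord(\sqrt\omega)$, we find from (\ref{W}) and (\ref{block})
\begin{align}\label{prec}
\frac{d\mathbf J_\nu}{d\tau}&=(-f_\nu,0,b_\nu)\times\mathbf J_\nu+\Ord(\sqrt\omega),\\
b_\nu&=-2\Omega\gamma_\nu(u_L-u_R)-(n_{ll}-n_{jj})(m_L-m_R).\nonumber
\end{align}

It remains to average $b_\nu$. We write $\simeq$ for equality up to terms that are $\Ord(\sqrt\omega)$ or are $\tau$-derivatives of $\Ord(\sqrt\omega)$ quantities. The second line of (\ref{scaled}) says
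\begin{equation}
m_L-m_R=\sqrt\omega\,d\eta/d\tau\simeq0 .
\end{equation}
Physically, the ordinary Josephson current keeps the two chemical potentials equal on average. In the first line $\dot\sigma=\omega\,d\sigma/d\tau\simeq0$, and so
\begin{equation}\label{static}
\sigma_{AA'}\simeq-\chi_{AA'}W_{AA'}\qquad(\mathcal E_A\ne\mathcal E_{A'}).
\end{equation}
We insert this into $u_L-u_R=\Tr\sigma(q_L-q_R)$. The term $V$ in $W$ drops out, because it is even under $L\leftrightarrow R$. The operators $q_\alpha$ have no matrix elements between the two members of a doublet, and the diagonal elements contribute $\zeta\equiv\sum_\nu\gamma_\nu z_\nu$. The result is
\begin{equation}
u_L-u_R\simeq\zeta+2\Omega\chi_\infty(u_L-u_R).
\end{equation}

Thus $b_\nu=-\kappa\gamma_\nu\zeta+d\xi_\nu/d\tau+\Ord(\sqrt\omega)$ with $\xi_\nu=\Ord(\sqrt\omega)$. In the integrated form of (\ref{prec}) we integrate the $\xi_\nu$ term by parts. It contributes only $\Ord(\sqrt\omega)$, because $d\mathbf J_\nu/d\tau$ is bounded. By Gronwall's inequality, the $\mathbf J_\nu$ then stay within $\Ord(\sqrt\omega)$ of the solution of
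\begin{align}\label{Bloch}
x_\nu'&=\kappa\gamma_\nu\zeta\,y_\nu,\nonumber\\
y_\nu'&=f_\nu z_\nu-\kappa\gamma_\nu\zeta\,x_\nu,\\
z_\nu'&=-f_\nu y_\nu,\nonumber
\end{align}
where primes denote $d/d\tau$. The initial values are
\begin{equation}\label{J0}
\mathbf J_\nu(0)=\omega^{-1}\Tr\rho(0)(X_\nu,Y_\nu,Z_\nu).
\end{equation}
The initial rotation $R$ does not affect them at this order, since $\theta_\alpha(0)=\Ord(\omega)$ and $\Pi[n_\alpha,\rho_0]\Pi=0$. From now on $\mathbf J_\nu$ denotes this solution.

Equations (\ref{Bloch}) conserve every $|\mathbf J_\nu|$, as well as the energy $-\frac12\sum_\nu f_\nu x_\nu-\frac{\kappa}{4}\zeta^2$. They describe one Josephson junction for each species of joson, with a single collective interaction. Since $\kappa>0$, this interaction is never repulsive, whatever the temperature and the sign of $U$.

\section{Beyond Mean Field}

A generic estimate of the mean field error grows as $e^{Ct}/M$, which at $t\sim1/\omega$ would require an exponentially large system. We now show that a power of $1/\omega$ suffices.

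The reason is that nearby solutions of (\ref{scaled}) separate only on the slow time scale. Write (\ref{scaled}) as $\dot\Xi=v(\Xi)$ with $\Xi=(\sigma,\eta)$. On bounded sets $\nabla^2v=\Ord(\omega)$ and $\nabla\mathcal F=\Ord(1)$. By (\ref{F}) and (\ref{coer}), the Hessian $\nabla^2\mathcal F$ is bounded and uniformly positive there. Differentiating the identity $\nabla\mathcal F\cdot v=0$ twice shows that any solution $\delta\Xi$ of the linearized equation satisfies
\begin{align}
\frac{d}{dt}\nabla^2\mathcal F(\delta\Xi,\delta\Xi)&=-\nabla\mathcal F\cdot\nabla^2v(\delta\Xi,\delta\Xi)\nonumber\\
&=\Ord(\omega)|\delta\Xi|^2 .
\end{align}
So the first derivatives of the flow are bounded for $t\le\tau_0/\omega$. The second derivatives obey the same linear equation with a source of order $\omega$, and are bounded too. The same holds for the derivatives of the common phase $(\theta_L+\theta_R)/2$, whose rate is $\omega(m_L+m_R)/2$. Passing from $\rho(0)$ to the scaled variables costs at most a factor $1/\omega$ per derivative. Hence the first two derivatives of $\rho(t)$ with respect to $\rho(0)$ are $\Ord(\omega^{-2})$, on any part of $\mathcal N$ where $\mathcal F$ is bounded.

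To compare with the exact evolution we give each rung an inert ancilla, so that $\rho(0)$ is the reduced state of a unit vector $\Phi_0$. The exact state $\Psi(t)$ evolving from $\Phi_0^{\otimes M}$ is symmetric in the rungs. Its Husimi function $\mathcal P(\Phi,t)\propto|\langle\Phi^{\otimes M}|\Psi(t)\rangle|^2$ is a probability density on the projective space of one purified rung.

The equation for $\mathcal P$ follows from a standard correspondence \cite{Trim08}. For a one-rung operator $B$ and any operator $\Lambda$, write $\Lambda(\Phi)=\langle\Phi^{\otimes M}|\Lambda|\Phi^{\otimes M}\rangle$. Then
\begin{equation}\label{corr}
\Big(\sum_iB_i\Lambda\Big)(\Phi)=\big(M\langle B\rangle_\Phi+\mathcal D_B\big)\Lambda(\Phi).
\end{equation}
Here $\mathcal D_B=(\partial_\phi+i\partial_{i\phi})/2$ differentiates only the bra, in the direction $\phi=(B^\dagger-\langle B^\dagger\rangle_\Phi)\Phi$. It has smooth coefficients independent of $M$.

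Now $\partial_t\mathcal P\propto2\,\mathrm{Im}\,(H|\Psi\rangle\langle\Psi|)(\Phi)$. We apply (\ref{corr}) once to the one-rung terms in $H$ and twice to the $\Omega$ term. All terms in which $\mathcal P$ is not differentiated are real, including $\mathcal D_{a^\dagger_\alpha}\psi_\alpha=|(a_\alpha-\psi_\alpha)\Phi|^2$, and so they drop out. What remains is
\begin{equation}\label{Husimi}
\partial_t\mathcal P=2\,\mathrm{Im}\,\mathcal D_K\mathcal P-\frac{2\Omega}{M}\sum_\alpha\mathrm{Im}\,\mathcal D_{a^\dagger_\alpha}\mathcal D_{a_\alpha}\mathcal P .
\end{equation}
The first term transports $\mathcal P$ along the volume-preserving Hamiltonian flow $i\dot\Phi=K\Phi$, which is the purification of (\ref{MF}).

Let $F$ be smooth, and let $F_s$ be $F$ composed with this flow over time $s$. Differentiating $\int F_{t-s}\mathcal P(s)$ with respect to $s$, and integrating by parts in (\ref{Husimi}), gives
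\begin{equation}\label{Egorov}
\Big|\int F\mathcal P(t)-F_t(\Phi_0)\Big|\le\frac{c_3(1+t)}{M}\max_{0\le s\le t}|F_s|_{C^2}.
\end{equation}
We have also used the fact that $\mathcal P(0)\propto|\langle\Phi|\Phi_0\rangle|^{2M}$ is isotropic about $\Phi_0$, with mean square radius $\Ord(1/M)$.

Choose a smooth cutoff $\mathcal C$ which in $\mathcal N$ is a function of $\mathcal F$, equal to one at the initial value $\mathcal F(0)$ and to zero above $\mathcal F(0)+1$. By (\ref{coer2}) it extends smoothly by zero outside $\mathcal N$, and it is invariant under the flow. For any fixed smooth function $F(\rho)$, our derivative bounds give $|(\mathcal CF)_s|_{C^2}=\Ord(\omega^{-2})$. We apply (\ref{Egorov}) to $\mathcal CF$, and to $\mathcal C$ itself to bound the weight that has been cut off. This yields
\begin{equation}\label{MFerr}
\int F\mathcal P(t)=F(\rho(t))+\Ord(e_M),\qquad e_M=\frac{1}{M\omega^3}.
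\end{equation}
The finite quantum de Finetti theorem \cite{Chri07} states that the $k$-rung reduced state of a symmetric $\Psi$ differs in trace norm from $\int(|\Phi\rangle\langle\Phi|)^{\otimes k}\,\mathcal P$ by at most a numerical constant times $kd/M$, where $d$ is the dimension of one purified rung. The exact one- and two-rung states therefore equal $\rho(t)$ and $\rho(t)^{\otimes2}$ up to $\Ord(e_M)$.

We can now calculate the entropy per site $S_\alpha=S(\Gamma_\alpha)/M$, where $\Gamma_\alpha(t)$ is the exact reduced state of all $M$ sites of subsystem $\alpha$. Let $\rho_\alpha$ be the one-site marginals of $\rho(t)$. Their eigenvalues are bounded away from zero, so subadditivity over sites gives
\begin{equation}
S_\alpha\le S(\rho_\alpha)+\Ord(e_M).
\end{equation}
Subadditivity over the two subsystems, together with conservation of entropy, gives
\begin{align}
S_L+S_R&\ge S(\rho(0))=S(\rho(t))\nonumber\\
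&\ge S(\rho_L)+S(\rho_R)-D(\tilde\rho\|\rho_0).
\end{align}
The last term is $\Ord(\omega^2)$. Both upper bounds are thus saturated: $S_\alpha=S(\rho_\alpha)+\Ord(\omega^2+e_M)$.

To first order, $S(\rho_\alpha)=S(r)+\beta\omega\Tr\sigma h_\alpha$. The heat content per site, $Q_\alpha=\langle H_\alpha-\mu N_\alpha\rangle/M$, is determined by the two-rung state and differs from its equilibrium value by $\omega\Tr\sigma h_\alpha+\Ord(\omega^2+e_M)$. Since $\Tr\sigma(h_L-h_R)=\sum_\nu\epsilon_\nu\Tr\sigma Z_\nu$, we have proved that for every initial state (\ref{init})
\begin{align}
S_L-S_R&=\beta\omega\sum_\nu\epsilon_\nu z_\nu(\omega t)+\Ord(\omega^{3/2}+e_M),\label{main}\\
Q_L-Q_R&=T(S_L-S_R)+\Ord(\omega^2+e_M),\label{Clausius}
\end{align}
with $z_\nu$ given by (\ref{Bloch}) and (\ref{J0}). The errors are small compared with the signal, which is of order $\omega$, once $M\gg\omega^{-4}$.

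\section{Second Josephson Oscillations}

We now prepare the coupled subsystems with a common $\mu$ and with temperatures $T_{L,R}=T\pm\delta T/2$, where $\delta T=\omega\vartheta$ and $\vartheta$ is fixed:
\begin{equation}\label{prep}
\rho(0)\propto\exp\Big[-\frac{h_L(T_L)}{T_L}-\frac{h_R(T_R)}{T_R}+\beta\omega V\Big].
\end{equation}
Here $h(T_\alpha)$ contains the self-consistent $\psi(T_\alpha)$. Expanding to first order in $\omega$ gives
\begin{align}\label{prep2}
x_\nu(0)&=\beta w_\nu f_\nu,\qquad y_\nu(0)=0,\nonumber\\
z_\nu(0)&=-\vartheta w_\nu\,\partial_T(\beta\epsilon_\nu).
\end{align}
Differentiating (\ref{eq}) at fixed $\mu$, we find $\partial_T\epsilon_\nu=-2\Omega\gamma_\nu\partial_T\psi$ and $g\,\partial_T\psi=\beta^2\sum_\nu w_\nu\gamma_\nu\epsilon_\nu$.

It is convenient to introduce the vectors $c_\nu=\sqrt{w_\nu}\gamma_\nu$ and $d_\nu=\sqrt{w_\nu}\epsilon_\nu$, and the matrix
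\begin{equation}
\mathsf G=1-\beta\kappa\,\mathbf c\mathbf c^{\rm T},\qquad
\mathsf G^{-1}=1+\frac{2\Omega\beta}{g}\mathbf c\mathbf c^{\rm T}.
\end{equation}
It has one eigenvalue $g/g_\infty\in(0,1]$, and all the others are $1$. Then $z_\nu(0)=\vartheta\beta^2\sqrt{w_\nu}(\mathsf G^{-1}\mathbf d)_\nu$. The heat capacity per site at constant chemical potential is
\begin{equation}\label{Cmu}
C_\mu=T\,\partial_TS(r)=\beta^2\,\mathbf d^{\rm T}\mathsf G^{-1}\mathbf d .
\end{equation}

Equations (\ref{Bloch}) are invariant under $(y,z)\to(-y,-z)$, so $x_\nu$ is constant up to $\Ord(\vartheta^2)$. Up to $\Ord(\vartheta^3)$, the vector with components $\bar z_\nu=z_\nu/\sqrt{w_\nu}$ then obeys
\begin{equation}
\bar{\mathbf z}''=-\mathsf f^2\mathsf G\,\bar{\mathbf z},\qquad \mathsf f=\mathrm{diag}(f_\nu).
\end{equation}
Let $\lambda_i^2\ge0$ and $\mathbf e_i$ be the eigenvalues and orthonormal eigenvectors of $\mathsf G^{1/2}\mathsf f^2\mathsf G^{1/2}$. Solving for $\bar{\mathbf z}$ and inserting it into (\ref{main}), we obtain
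\begin{align}\label{osc}
S_L-S_R={}&\frac{C_\mu\delta T}{T}\Big[\sum_iI_i\cos(\omega\lambda_it)+\Ord(\vartheta^2)\Big]\nonumber\\
&+\Ord(\omega^{3/2}+e_M).
\end{align}
The weights $I_i=\beta^2(\mathbf e_i^{\rm T}\mathsf G^{-1/2}\mathbf d)^2/C_\mu$ are nonnegative and add up to one. Their second moment is $\sum_iI_i\lambda_i^2=\beta^2\mathbf d^{\rm T}\mathsf f^2\mathbf d/C_\mu$, that is,
\begin{equation}\label{sumrule}
\sum_iI_i(\omega\lambda_i)^2=\frac{\omega^2}{T^2C_\mu}\sum_\nu w_\nu\epsilon_\nu^2f_\nu^2 .
\end{equation}
Equations (\ref{main}) to (\ref{sumrule}) are the central result of this paper. The entropy of a macroscopic subsystem performs undamped second Josephson oscillations. As in Landau's formula for the speed of second sound \cite{Nozi90}, the heat capacity stands in the denominator.

The $\lambda_i^2$ are also the eigenvalues of $\mathsf f\mathsf G\mathsf f$. Those that differ from every $f_\nu^2$ solve
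\begin{equation}\label{secular}
\beta\kappa\sum_\nu\frac{w_\nu\gamma_\nu^2f_\nu^2}{f_\nu^2-\lambda^2}=1 .
\end{equation}
If the $\lambda_i$ and the $f_\nu$ are both listed in increasing order, the min-max principle gives
\begin{equation}
(g/g_\infty)f_i^2\le\lambda_i^2\le f_i^2 .
\end{equation}
So the joson attraction lowers the frequencies, as it does for dimers. For dimers it can even make the frequency imaginary \cite{Strz12a}. In a stable thermal state it cannot.

If only one doublet is excited, the other $\mathbf J_\nu$ remain zero and (\ref{Bloch}) can be solved at any amplitude. We drop the index $\nu$ and take $y(0)=0$. Then $x=x_0-\kappa\gamma^2(z^2-z_0^2)/2f$, and
\begin{align}\label{Duff}
z''&=-\big(\lambda^2-\tfrac12\kappa^2\gamma^4z_0^2\big)z-\tfrac12\kappa^2\gamma^4z^3,\nonumber\\
\lambda^2&=f(f-\kappa\gamma^2x_0).
\end{align}
For $\lambda^2>0$ the solution is the Jacobi function familiar from the atomic junction \cite{Ragh99},
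\begin{equation}\label{cn}
z=z_0\,\mathrm{cn}(\lambda\tau,k),\qquad k=\kappa\gamma^2|z_0|/2\lambda .
\end{equation}

This makes contact with Ref.~\cite{Strz10}. If $h$ is treated in Bogoliubov approximation, with $N$ replaced by $4\psi^2$, then $\omega f_{01}$ is exactly the beat frequency (\ref{omegaJ}). Equation (\ref{Duff}) then reads $(\omega\lambda)^2=\omega_J(\omega_J-\kappa\gamma^2\omega x_0)$. This is the form that the dimer frequency takes for $UN\gg\omega$, with a different coupling constant. The joson number is replaced by $\omega x_0$, the excess of even over odd josons per rung. For dimers that number is set by the preparation, while in a thermal state it is fixed by (\ref{prep2}).

For hard-core atoms, $n_{\max}=1$, there is only one doublet. Assumption (ii) is then automatic, and everything is explicit. With $s=p_0-p_1$ and filling $\bar n$, the condensed solutions of (\ref{eq}) satisfy
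\begin{equation}
s=\tanh\frac{\Omega s}{2T},\quad \epsilon=\Omega s,\quad \cos\theta\equiv\frac{\mu}{\epsilon}=\frac{2\bar n-1}{s},
\end{equation}
and they exist for $s>|2\bar n-1|$. The two-level eigenvectors give $f=(1+\cos^2\theta)/2$, $\gamma^2=g_\infty=\sin^2\theta$ and $w=(1-s^2)/4$. Hence $\kappa\gamma^2=2\Omega$, and
\begin{equation}
\frac{g}{g_\infty}=1-\frac{1-s^2}{s}\,\mathrm{artanh}\,s>0,
\end{equation}
so assumption (i) holds as well. For the preparation (\ref{prep}), at any fixed $\vartheta$, Eqs.~(\ref{main}) and (\ref{cn}) become
\begin{equation}\label{hc}
S_L-S_R=\frac{C_\mu\delta T}{T}\,\mathrm{cn}\Big(\omega_-t,\frac{|\delta T|}{\delta T_c}\Big)+\Ord(\omega^{3/2}+e_M),
\end{equation}
where $\delta T_c=s\,\omega_-/C_\mu$ and
\begin{equation}\label{hcfreq}
\omega_-=\frac{\omega}{2}\Big[1+\frac{(2\bar n-1)^2}{s^2}\Big]\sqrt{1-\frac{1-s^2}{s}\,\mathrm{artanh}\,s}\;.
\end{equation}

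For $|\delta T|<\delta T_c$ the hot and cold sides trade places completely in every half period. For $|\delta T|>\delta T_c$ the identity $\mathrm{cn}(u,k)=\mathrm{dn}(ku,1/k)$ shows that the entropy difference never falls below the fraction $(1-\delta T_c^2/\delta T^2)^{1/2}$ of its initial value. Heat is then self-trapped. At half filling $T_c=\Omega/2$, and $\omega_-$ tends to $\omega/2$ at low temperature. Near the transition it vanishes as $\omega\sqrt{(1-T/T_c)/2}$, much as second sound softens at the lambda point.

\section{Discussion}

Strzys and Anglin showed that josons carry a single-particle entropy, and left open whether it can play the role of thermodynamic entropy \cite{Strz10}. For large subsystems we can now say what josons carry. The quantity that oscillates in (\ref{main}) is the full von Neumann entropy of a subsystem. Its amplitude is proportional to $M$, and by (\ref{Clausius}) it is tied to the energy exchange by the Clausius relation. Heat flows from the colder side to the hotter one during half of each cycle, but this does not conflict with the Second Law. The flow is driven by the coherences $y_\nu$ between the subsystems, and $S_L+S_R$ changes only by $\Ord(\omega^2+e_M)$.

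Our oscillation is collisionless. As $M\to\infty$ an isolated subsystem conserves the eigenvalues of its one-site density matrix, which is why each doublet keeps its own frequency. Its relation to hydrodynamic second sound therefore lies in what oscillates and in the role of the heat capacity. Subsystems with short-range hopping would have collisions at any size, and our proof does not apply to them.

The estimates have other limits too. They hold for any fixed number of periods, but say nothing about relaxation at much later times. Their constants are not uniform as $T\to0$, $g\to0$ or $n_{\max}\to\infty$, or near a failure of (ii), so in statements about such limits $\omega\to0$ is taken first. They do not cover $M=2$, and we do not claim that $M\gg\omega^{-4}$ is the weakest sufficient condition. The scale $\delta T\sim\omega$, on the other hand, is the physical one, as the threshold in (\ref{hc}) shows. How small a subsystem can be while its entropy still follows (\ref{main}), and how collisions turn this motion into diffusion, remain open questions.

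\end{document}
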